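# Atom scattering off a vibrating surface: unbounded energy transfer with three degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Gonzalez Montoya, Borondo and Jung for a He atom scattered by a vibrating corrugated Cu surface. They describe its homoclinic tangle as a deformed stack of static tangles, one for each energy. We prove that the dividing manifolds survive the vibration, and that the vibration connects all sufficiently high layers of the stack. At the published parameters of the model, a single fast grazing beam contains trajectories whose energy tends to infinity. Its cross-section is positive almost everywhere on an unbounded open set, and has rainbow singularities at arbitrarily large energy transfer. For weak corrugation all layers are connected. We also prove that the Stokes constant of the static surface is nonzero at the experimental parameters. This removes the hypothesis from the chaos theorem of Borondo, Fontich and Martín.

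## 1 Introduction

An atom moving in a plane above a static periodic surface has two degrees of freedom (2-dof). Its scattering is organized by the stable and unstable manifolds of a parabolic orbit at infinity. Gonzalez Montoya, Borondo and Jung [1] added a vibration of the surface. Following the stack construction of [2], they piled up the static tangles and argued that the pile and its codimension-one manifolds persist. They then studied numerically how the regions of continuity of the scattering function and the rainbow caustics change with the energy. The persistence is not proved in [1], and the stack picture does not say how far a trajectory can travel through the layers.

The closest rigorous work concerns the static surface. Borondo, Fontich and Martín [3] proved chaos at high energy provided a Stokes constant $f_1$ is nonzero. They verified this for small or generic corrugation, and report numerical evidence for the experimental one. Drift along a parabolic cylinder by Arnold's mechanism [4] is known in the elliptic restricted three-body problem [5, 6]. In those theorems the drift covers a bounded interval once the eccentricity is fixed. The progress here is unbounded drift in one explicit system with all parameters fixed.

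Let $D_0$ and $\alpha$ be the Morse constants, $\ell$ the lattice period, $m$ the atomic mass and $B_z$ the vibration amplitude. Measure $x$, $z$ and time in the units $\ell/2\pi$, $1/\alpha$ and $\alpha^{-1}\sqrt{m/2D_0}$. After a shift of time by half a period, the model of [1] is

$$\ddot x=-\tfrac{\kappa^2}{2}\,aV'(x)e^{-2z},\qquad \ddot z=a(1+V(x))e^{-2z}-be^{-z},\tag{1}$$

$$V=r_1\cos x+r_2\cos2x,\qquad a=1+2\varepsilon\cos\omega t,\qquad b=1+\varepsilon\cos\omega t.$$

Here $\kappa=2\pi/\alpha\ell$ and $\varepsilon=\alpha B_z$. We assume $|r_1|+|r_2|<1$ and $0\le\varepsilon<1/2$. This is Newton's equation for $q=(x,z)$, with metric $\langle q,q\rangle=\kappa^{-2}x^2+z^2$ and potential $U=\frac a2(1+V)e^{-2z}-be^{-z}$.

Call the vibration *admissible* if $1/4\le\omega\le1$ and $0<\varepsilon\le1/900$, or if $\omega>0$ is arbitrary and $\varepsilon>0$ is small enough in terms of $\omega$. Let $W^\pm_\nu$ be the set of trajectories with $z\to\infty$ and $\dot q\to(\nu,0)$ as $t\to\pm\infty$. The *beam* $(\nu,p)$ is the torus of trajectories with incoming velocity $(\nu,-p)$, labelled by impact parameter and phase. Section 2 defines a Stokes constant $\Theta(r_1,r_2)$, which for each $\kappa$ is entire and not identically zero.

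**Theorem 1.** *If $\kappa^2\le3$, $0<r_1\le0.06$ and $|r_2|\le r_1/7$, then $\Theta\ne0$.*

**Theorem 2.** *Fix $\kappa$ and an admissible vibration. Suppose that either*

* *(A) $\Theta\neq0$, and $I=(\nu_0,\infty)$ with $\nu_0$ large enough; or*
* *(B) $r_1\ne0$ is small enough, $|r_2|\le|r_1|$, and $I=\mathbb R$.*

*Then there is an open set $\mathcal O\subset I\times(0,\infty)$, containing a half-disc about every point of $I\times\{0\}$, such that:*

1. *For every $\nu\in I$, the manifolds $W^-_\nu$ and $W^+_\nu$ cross transversally.*
2. *Every beam in $\mathcal O$ reaches every outgoing velocity in $\mathcal O$ along infinitely many trajectories.*
3. *Given any sequences $\nu_n\in I$ and $\delta_n>0$, every beam in $\mathcal O$ contains a trajectory with $|\dot q(t_n)-(\nu_n,0)|<\delta_n$ for some $t_n\uparrow\infty$. It also contains trajectories whose energy tends to infinity.*
4. *The doubly differential cross-section of such a beam is positive almost everywhere on $\mathcal O$. It has rainbow singularities at arbitrarily large energy transfer.*

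The data of [1] give $\kappa^2\approx2.76$, $r_1=0.03$, $r_2=0.0004$ and, with $B_z$ in Å, $\varepsilon=0.00105$. The frequency there is $0.05$ times the Debye frequency. This gives $\omega\approx0.39$ for a Debye temperature of 343 K, and an admissible value for any Debye temperature from 225 K to 880 K. So case (A) applies to [1]. Theorem 1 also covers the values $r_1=0.06$, $r_2=0.008$ of [3].

The inner equation and the symplectic invariant used below go back to Lazutkin; see [7]. Showing that a Stokes constant is nonzero through the growth of a formal series follows [8, 9]. Gluing bounces with long connecting arcs is related to the variational method of [10].

Section 2 treats the static problem and proves Theorem 1. Section 3 turns on the vibration and proves Theorem 2. Section 4 gives the consequence for [3] and the limits of the results.

## 2 The 2-dof model: the splitting constant of the static surface

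For a periodic function $f(\varphi)=\sum f_ke^{ik\varphi}$ we use the algebra norm $\|f\|=\sum|f_k|e^{|k|}$. In the estimates, $r=(r_1,r_2)$ may range over any bounded subset of $\mathbb C^2$.

### 2.1 Complex trajectories

This subsection is written so that it also serves the vibrating case. Let $\bar z(t)$ be an even solution for $V=0$, and put $A=ae^{-2\bar z}$, $B=be^{-\bar z}$. We seek families $q(t,\varphi)=(\varphi+\xi,\bar z+\zeta)$, with $y=(\xi,\zeta)$ periodic in $\varphi$, that solve (1) along $\varphi=\varphi_0+\nu t$. With $D=\partial_t+\nu\partial_\varphi$, the equation is

$$D^2y=F_0+F_1,\tag{2}$$

$$F_0=\big(0,\,A(e^{-2\zeta}-1)-B(e^{-\zeta}-1)\big),\qquad F_1=Ae^{-2\zeta}\big(-\tfrac{\kappa^2}2V'(\varphi+\xi),\,V(\varphi+\xi)\big).$$

Let $F_2$ and $F_3$ be the first and second zero-mean $\varphi$-primitives of $F_1$. A superscript $0$ means evaluation at $y=0$.

Suppose that $A,B$ are holomorphic on a domain invariant under $t\mapsto t-u$, $u\ge0$. Suppose also that a weight $d(t)>0$ satisfies:

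* **(H1)** $d(t-u)\ge(d(t)+u)/C$, $|B|\le Cd^{-2}$, and $|A^{(j)}|\le Cd^{-2-j}$ for $j=0,1,2$.
* **(H2)** In the norms $|y|+d|\dot y|$, the propagator $\Phi(t,t-u)$ of $\ddot\xi=0$, $\ddot\zeta=(B-2A)\zeta$ has norm at most $Cd(t-u)/d(t)$.

Let $\psi$ be a solution of the last equation with $|\psi|+d|\dot\psi|\le C/d$.

**Lemma 3.** *If $\lambda=1/(\nu d)$ is small enough throughout the domain, then for $|c|\le1/\nu$ and $|\operatorname{Im}\varphi|<3$ equation (2) has a solution with*

$$y^-=(0,c\psi)+O(\lambda^2),\qquad Dy^-=(0,c\dot\psi)+\nu^{-1}F_2^0+O(\lambda^2/d).\tag{3}$$

*It is holomorphic in $(t,\varphi,c,r)$ and continuous in $\nu$.*

*Proof.* Define $X=(Y,v)$ by $y=Y+\nu^{-2}F_3^0$ and $Dy=v+\nu^{-1}F_2-\nu^{-2}\partial_tF_3^0$. Then

$$DY=v+\nu^{-1}(F_2-F_2^0)-2\nu^{-2}\partial_tF_3^0,$$

$$Dv=F_0-\nu^{-1}\partial_t(F_2-F_2^0)-\nu^{-1}\partial_yF_2\,Dy+\nu^{-2}\partial_t^2F_3^0 .$$

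Put $|X|=|Y|+d|v|$. By (H1), this is the linear system of (H2) plus a remainder $R$ with $|R|\le C(\lambda+|X|)^2/d$ and Lipschitz constant at most $C(\lambda+|X|)/d$. Let $X_\psi$ be the linear solution given by $\psi$, and consider

$$X(t,\varphi)=cX_\psi(t)+\int_0^\infty\Phi(t,t-u)\,R\big|_{(t-u,\;\varphi-\nu u)}\,du .$$

On a ball $|X-cX_\psi|\le C_0\lambda^2$ we have $|X|\le C\lambda$. The integral is then at most $C\nu^{-2}d(t)^{-1}\int_0^\infty d(t-u)^{-2}du\le C\lambda^2$. In the same way its Lipschitz constant is $O(\sup\lambda)$. The contraction principle finishes the proof. ∎

By reversibility, $y^+(t,\varphi)=(-\xi^-,\zeta^-)(-t,-\varphi)$ is a second solution. Where both are defined, set $\Delta=y^+-y^-$ and

$$\Omega=\nu^{-1}\big(\langle D\Delta,\partial_\varphi q^-\rangle-\langle\Delta,D\partial_\varphi q^-\rangle\big).$$

This function satisfies

$$\|\nu^{-1}D\Omega\|\le C\|\Delta\|^2,\qquad|\Omega_0|\le C\|\Delta\|\,\|\nu^{-1}D\Delta\|.\tag{4}$$

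The first bound holds because $\partial_\varphi q^-$ solves the variational equation exactly, and $\Delta$ solves it up to $O(d^{-2}\|\Delta\|^2)$. For the second, note that $D\langle Dq,\partial_\varphi q\rangle=\partial_\varphi(\frac12\langle Dq,Dq\rangle-U)$. So the mean of $\langle Dq^\pm,\partial_\varphi q^\pm\rangle$ is independent of $t$, and equals its limit $\nu/\kappa^2$. Subtract the two means and integrate by parts.

### 2.2 The inner problem

For the static surface, $e^{\bar z}=(1+t^2)/2$. Put $\tau=\nu(t-i)$ and let $\nu\to\infty$. The result is (2) with $\nu=1$, $A=-\tau^{-2}$ and $B=0$. It is Newton's equation for $q=(\varphi+\xi,\log\tau+\zeta)$ in the potential $-\frac12(1+V)e^{-2z}$.

The linear equation for $\zeta$ has the solutions $\tau^2$ and $\tau^{-1}$. Hence Lemma 3 applies with $d=|\tau|$ and $c=0$ on $\operatorname{Re}\tau\le|\operatorname{Im}\tau|-K$, for large $K$. On the ray $\tau=-is$, the operator $D$ acts on the $k$-th mode as $i(\partial_s+k)$.

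**Lemma 4.** *For every $\beta<1$, $\|\Delta\|+\|D\Delta\|=O(e^{-\beta s})$. The limit*

$$\Theta=\lim_{s\to\infty}e^s\,\Omega_1(s)$$

*exists and is entire in $r$. If $\Theta=0$, then $\|\Delta\|=O(e^{-s})$.*

*Proof.* We have $D^2\Delta=\tau^{-2}\big(\operatorname{diag}(0,2)+N(\varphi)+O(\tau^{-2})\big)\Delta$, where $N$ has zero mean. Work on $s\ge K_1$ with $K_1$ large. Let $n(s)$ be the norm of the nonzero modes of $(\Delta,K_1D\Delta)$, and put $n_0=|\Delta_0|+s|\partial_s\Delta_0|$. Both are $O(s^{-2})$ by (3).

Variation of constants from infinity and Gronwall's inequality give $s\,n_0(s)\le C\int_s^\infty n$. Integrating the positive modes from $K_1$ and the negative modes from infinity gives

$$n(s)\le C(K_1)e^{-s}+\frac C{K_1}\int_{K_1}^\infty e^{-|s-s'|}(n+n_0)\,ds'.$$

Thus $n\le Ce^{-s}+Tn$ for a positive linear operator $T$. For large $K_1$, it has norm at most $1/2$ in both supremum norms with weights $s^2$ and $e^{\beta s}$. Iteration proves the first claim. By (4), $\|D\Omega\|=O(e^{-3s/2})$. So the limit $\Theta$ exists, locally uniformly in $r$.

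Now let $\Theta=0$. Integrating the modes $k\le1$ from infinity and the others from $K_1$ gives $\|\Omega\|=O(e^{-3s/2})$. Define $\Omega'$ like $\Omega$, with $\partial_\tau$ in place of $\partial_\varphi$. Both families have energy $1/2\kappa^2$, and $\Omega+\Omega'$ is the linear part of their energy difference. Hence $\|\Omega'\|=O(e^{-3s/2})$ as well.

By Cauchy estimates, $\partial_\tau y^-$ and $D\partial_\tau y^-$ are $O(s^{-3})$. The definitions of $\Omega$ and $\Omega'$ therefore yield

$$\|D\Delta\xi\|+\|(D+\tau^{-1})\Delta\zeta\|\le Cs^{-2}\|\Delta\|+Cse^{-3s/2},$$

where $\Delta\xi,\Delta\zeta$ are the components of $\Delta$. The operator $D+\tau^{-1}$ acts as $i(\partial_s+k+1/s)$.

Let $N_\beta=\sup_{s\ge s_0}e^{\beta s}\|\Delta\|$, which is finite. Integrate the modes $k\ge1$ from $s_0$ and the modes $k\le0$ from infinity. This gives $N_\beta\le C(s_0)+CN_\beta/s_0$, uniformly for $3/4\le\beta<1$. Take $s_0$ large and let $\beta\to1$. ∎

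### 2.3 Proof of Theorem 1

On $|\tau|>2K$, consider the function equal to $y^-$ in the left half-plane and to $y^+$ in the right one. It is $O(\tau^{-2})$, and its jumps on the two imaginary rays are related by complex conjugation. Represent it by Cauchy's formula and expand the kernel in $1/\tau$. This gives an asymptotic series in a sector about the negative axis, and the series solves (2) formally.

The coefficient of $\tau^{-n}$ is an integral over $|\tau|=2K$ plus the $(n-1)$-th moments of the jumps. By Lemma 4, *if $\Theta=0$ these coefficients are $O((n-1)!)$*. We show that they are larger.

Put $P=-2\zeta$, $Q=i\xi$ and $v_{\pm j}=r_j/2$. The inner equation reads

$$(\partial_s+k)^2P_k=2s^{-2}(v_k+P_k+G_k),\qquad(\partial_s+k)^2Q_k=-\tfrac{\kappa^2}2s^{-2}(kv_k+\Gamma_k),\tag{5}$$

$$G=e^P-1-P+\sum_jv_je^{ij\varphi}(e^{P+jQ}-1),\qquad\Gamma=\sum_jjv_je^{ij\varphi}(e^{P+jQ}-1).$$

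For a series $X=\sum_{n\ge2}\sum_kX_{k,n}e^{ik\varphi}s^{-n}$, write $|X|_n=\sum_k|X_{k,n}|$ and $\hat X_{k,n}=X_{k,n}/(n-1)!$. On these normalized coefficients, $(\partial_s+k)^2$ acts as

$$k^2\hat X_{k,n}-2k\hat X_{k,n-1}+\hat X_{k,n-2}.$$

All coefficients in (5) are real. Since $\xi,\zeta$ are real for real $\tau$, the modes $k$ and $-k$ have coefficients of equal modulus.

Put $p_n=P_{1,n}$. We prove by induction on $n\geq 2$ that

$$|P|_n\le2.7p_n,\qquad|Q|_n\le1.8p_n,\qquad|G|_n\le p_n/2,\qquad|\Gamma|_n\le p_n/2.\tag{6}$$

Assume (6) at all orders below $n$.

*Modes $\pm1$.* We have $\hat p_1=0$, $\hat p_2=r_1$ and $\hat p_3=2r_1$. For $4\le j\le n$,

$$\hat p_j-2\hat p_{j-1}+\hat p_{j-2}=\frac{\theta_j\,\hat p_{j-2}}{(j-1)(j-2)},\qquad1\le\theta_j\le3.$$

So $\hat p_j$ is convex, and $\hat p_j/(j-1)$ is nondecreasing. The sequence $r_1j(j+1)(j+2)/24$ is a supersolution. Hence, for $j\le n$,

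$$p_j\ge jp_{j-1},\qquad r_1(j-1)\,(j-1)!\le p_j\le r_1(j+2)!/24.\tag{7}$$

Each source term for $Q_1$ is in modulus at most $3/4$ of the one for $P_1$. Therefore $|Q_{1,n}|\le\frac34p_n$.

*Modes $|k|\ge2$.* The inverse of the recurrence has the kernel $(l+1)k^{-l-2}$, $l\ge0$. Its majorant $(l+1)2^{-l-2}$ has maximum $1/4$ and sum $1$. Also $p_{j-2}/(j-1)!\le\hat p_n/18$ for $4\le j\le n$. So these modes contribute at most

$$\Big(\frac1{14}+\frac{6.4}{18}\Big)p_n<0.43\,p_n\ \text{ to }|P|_n,\qquad\Big(\frac3{28}+\frac{0.75}{18}\Big)p_n<0.15\,p_n\ \text{ to }|Q|_n.$$

*Nonlinear terms.* Let $p=\sum p_js^{-j}$, and let $\ll$ denote coefficientwise majorization up to order $n$. By (7),

$$\sum_lp_lp_{j-l}\le2r_1p_j\sum_{l\ge2}\frac{(l+2)!\,l!}{24\,(2l)!}\le\frac{r_1}3p_j\le\frac{p_j}{50}.$$

Indeed, the last series starts with $1/12$ and has ratios at most $1/2$. Consequently $e^{\gamma p}-1\ll50(e^{\gamma/50}-1)p$. For $\gamma=2.7,\ 4.5,\ 6.3$ the factor is below $2.78,\ 4.71,\ 6.72$. The first two bounds of (6) thus imply the last two, because

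$$0.08+0.06\,(4.71+6.72/7)<\tfrac12,\qquad0.06\,(4.71+2\cdot6.72/7)<\tfrac12.$$

*Mode $0$.* The coefficients $G_{0,n}$ and $\Gamma_{0,n}$ do not involve $P_{0,n}$ or $Q_{0,n}$. The preceding computation therefore already bounds them by $p_n/2$. From (5),

$$(n+2)(n-1)P_{0,n}=2G_{0,n},\qquad n(n+1)Q_{0,n}=-\tfrac{\kappa^2}2\Gamma_{0,n}.$$

So $|P_{0,n}|\le p_n/4$ and $|Q_{0,n}|\le p_n/8$. Adding all modes gives $|P|_n\le2.68p_n$ and $|Q|_n\le1.775p_n$. This closes the induction.

By (7), $p_n/(n-1)!\to\infty$. Hence $\Theta\ne0$. ∎

## 3 The 3-dof model: transport through the stack

### 3.1 The stable and unstable manifolds

Fix a large height $Z$. An *arc* is a solution on $[t_0,t_1]$ that stays in $z\ge Z$. A *ray* is such a solution on $[t_0,\infty)$. We label crossings of $z=Z$ by $\theta=(t,x)$. The next result needs no further restriction on the parameters of (1).

**Proposition 5.** *(a) For all $\theta$, $\nu\in\mathbb R$ and $p\ge0$, exactly one ray starts at $\theta$ and has limit velocity $(\nu,p)$. Its initial velocity $v^+(\theta;\nu,p)$ is continuous.*

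*(b) Any $\theta_0,\theta_1$ with $t_0<t_1$ are joined by exactly one arc, which depends continuously on them. If $t_1-t_0\to\infty$ and $(x_1-x_0)/(t_1-t_0)\to\nu$, its initial velocity approaches $v^+(\theta_0;\nu,0)$ uniformly.*

*Proof.* In $z\ge Z$, the quantity $-\ddot z$ is comparable to $e^{-z}$, and $|\ddot x|\le Ce^{-2z}$. Let $\varrho(t)$ be the distance from $t$ to the ends of the time interval. Integrating twice in the direction in which $z$ decreases gives $z-Z\ge C^{-1}e^{-z}\varrho^2$. Therefore

$$e^{-2z}\le Ce^{-Z}\varrho^{-2},\qquad e^{-z}\le C(1+\varrho)^{-4/3},\qquad|\dot q-\bar v|\le C(1+\varrho)^{-1/3}.\tag{8}$$

Here $\bar v$ is the mean velocity of the arc or the limit velocity of the ray. The constants do not depend on $Z$.

For uniqueness, let $(\xi,\zeta)$ be the difference of two solutions with the same data. We have $U_{zz}\le-e^{-z}/C$, and the other second derivatives are $O(e^{-2z})$. So the Hessian of $U$ on $(\xi,\zeta)$ is at most $Ce^{-2z}\xi^2$. Integration by parts, (8) and Hardy's inequality give

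$$\int(\kappa^{-2}\dot\xi^2+\dot\zeta^2)\le Ce^{-Z}\int\xi^2/\varrho^2\le4Ce^{-Z}\int\dot\xi^2 .$$

For large $Z$ this forces $\xi=\zeta=0$.

For rays we must check the boundary terms at infinity. By (8), $\xi$ is bounded and $\dot\xi\to0$. If $p>0$, then $\zeta$ is bounded. If $p=0$, then $\dot z^2\le Ce^{-z}$ and $\zeta=O(\log t)$. In both cases $\liminf\zeta\dot\zeta\le0$, which suffices.

For existence, replace $z$ by $\max(z,Z)$ in the force. The force is then bounded, so Schauder's theorem solves any Dirichlet problem. If both end heights are at least $Z$, concavity keeps the solution in $z\ge Z$. By (8), arcs of growing duration with $\bar v\to(\nu,p)$ subconverge to a ray with that limit velocity. The remaining claims follow from (8), uniqueness and periodicity. ∎

The map $(\nu,p)\mapsto v^+$ is continuous, injective and proper. By invariance of domain, the image of $p>0$ is open and its boundary is the image of $p=0$. So $\bigcup_\nu W^+_\nu$ is, in this section, a topological hypersurface separating direct escape from return. This proves the codimension-one persistence proposed in [1]. Time reversal gives the corresponding statements for incoming rays, whose final velocity we call $v^-(\theta;\nu,p)$.

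### 3.2 The flat vibrating surface

For $V=0$ we have a forced Morse oscillator; compare [11]. We need its homoclinic orbit for complex time and for an explicit range of $\varepsilon$.

**Lemma 6.** *For an admissible vibration and $V=0$, there is an even solution $\bar z=\log w$, with $w$ holomorphic in a strip $|\operatorname{Im}t|<\rho$, such that with $\delta=0.015$*

$$|\rho-1|\le\delta,\qquad|\ddot w-1|\le\delta,\qquad\Big|\frac{2w}{t^2+\rho^2}-1\Big|\le\delta.\tag{9}$$

*With $d(t)=\operatorname{dist}(t,\{\pm i\rho\})$, (H1) and (H2) hold on the left half-strip. The solution $\psi$ can be chosen real on the real axis, with $\psi(0)\dot\psi(0)\ne0$.*

*Proof.* We treat the explicit range. For any other fixed $\omega$, the same proof works with $\delta=O(\varepsilon)$.

*Existence.* Put $h=\cos\omega t$ and $H=(\dot w^2+a-2w)/2w^2$. The equation $w\ddot w-\dot w^2=a-bw$ implies

$$\ddot w=1-\varepsilon h+2Hw,\qquad\dot H=\varepsilon(\dot h-h\dot w)/w^2.\tag{10}$$

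Conversely, (10) conserves $\dot w^2+a-2w-2Hw^2$. So it implies the original equation if that holds at $t=0$.

Let $\mu$ be even, holomorphic in $|\operatorname{Im}\sigma|<1$, real on $\mathbb R$, and bounded by $\delta$. Define

$$W(\sigma)=\int_i^\sigma\!\!\int_0^{\sigma'}(1+\mu),\qquad\rho^2W(0)=\frac{1+2\varepsilon}{2+\varepsilon+\mu(0)},\qquad w(t)=\rho^2W(t/\rho).$$

This choice of $\rho$ makes the original equation hold at $t=0$. We have $|W'/\sigma-1|\le\delta$. The image of the strip under squaring is convex, and integrating along a segment in it gives $|2W/(1+\sigma^2)-1|\le\delta$. Since $0.99<2w(0)<1.01$, all of (9) follows.

Put $w_\rho=(t^2+\rho^2)/2$. For $t$ in the strip with $\operatorname{Re}t\ge0$,

$$|w_\rho(t)|\int_t^\infty\frac{|dt'|}{|w_\rho|^2}\le\frac\pi{2\rho},\qquad|w_\rho(t)|\int_t^\infty\frac{|t'\,dt'|}{|w_\rho|^2}\le\frac\pi2.\tag{11}$$

For the first bound use the horizontal path and $|t+u\pm i\rho|^2\ge|t\pm i\rho|^2+u^2$. For the second use the path along which $w_\rho$ increases by real amounts, and $\operatorname{Re}w_\rho\geq0$.

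Set $H=-\varepsilon\int_t^\infty(\dot h-h\dot w)/w^2$, which is even, and $\tilde\mu(t/\rho)=-\varepsilon h+2Hw$. By (11),

$$|\tilde\mu|\le\varepsilon\cosh(\rho\omega)\Big[1+\pi\Big(1+\frac\omega\rho\Big)\Big(\frac{1+\delta}{1-\delta}\Big)^2\Big]\le12.1\,\varepsilon<\delta.$$

The map $\mu\mapsto\tilde\mu$ is continuous for locally uniform convergence. The Montel and Schauder–Tychonoff theorems give a fixed point.

*The hypotheses.* (H1) follows from (9). At $\pm i\rho$ the equation gives $\dot w^2=-a$. Hence near these points

$$A=-(t\mp i\rho)^{-2}(1+O(d)),\qquad B=O(1/d),\tag{12}$$

with the corresponding formulas for $\dot A$ and $\ddot A$.

At infinity, one integration by parts gives $H=O(|t|^{-3})$. So $w=t^2/2+O(|t|\log|t|)$, and $B-2A=2(1+\varepsilon h)t^{-2}+O(|t|^{-3}\log|t|)$. Replacing $\dot\zeta$ by $\dot\zeta-2\varepsilon\zeta\sin(\omega t)/\omega t^2$ removes the oscillating term.

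In both regions, the equation for $\zeta$ is thus a perturbation of an Euler equation with exponents $2$ and $-1$. The perturbation is integrable in the weighted norm. Gronwall's inequality gives (H2), and Volterra iteration from $-\infty$ gives a solution $\psi\sim1/t$.

*Transversality.* Suppose $\psi(0)\dot\psi(0)=0$. Then $\psi$ is odd or even, so it also decays at $+\infty$. Let $\eta=w\psi$, normalized so that $(\eta,\dot\eta)(0)$ is $(0,1)$ or $(\frac12,0)$. Let $H_1$ be the corresponding variation of $H$. Then

$$\ddot\eta=2H\eta+2wH_1,\qquad H_1=\varepsilon\int_t^\infty\Big(\frac{h\dot\eta}{w^2}+\frac{2(\dot h-h\dot w)\eta}{w^3}\Big).\tag{13}$$

For real $t\ge0$ we have $|w/w_1-1|\le\delta$, where $w_1=(1+t^2)/2$. It follows that

$$w\int_t^\infty w^{-2}\le1.65,\qquad w\int_t^\infty\dot w\,w^{-2}=1,\qquad w\int_t^\infty t'w^{-2}\le1.02.$$

The number $N=\sup|\ddot\eta|$ is finite, and $|\eta|\le1.02(1+N)w$, $|\dot\eta|\le1+Nt$. Thus $w|H|\le2.65\varepsilon$ and $w|H_1|\le7.1\varepsilon(1+N)$. Now (13) gives $N\le20\varepsilon(1+N)$, so $N\le0.023$.

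In the even case, the definition of $H$ gives $w|H_1|=(a/w-1)/2w>0.9$ at $t=0$. This contradicts the bound above.

In the odd case it gives $H_1(0)=0$. After an integration by parts in (13), this means

$$\int_0^\infty\sin(\omega t)\,(2w^{-3}-w^{-2})\,\eta\,dt=0.$$

With $w_1$ and $t$ in place of $w$ and $\eta$, the integral equals $-\int_0^\infty\sin(\omega t)(\log w_1)'''dt=\pi\omega^2e^{-\omega}$. Note that $\int_0^\infty2t^2w_1^{-3}=\int_0^\infty t^2w_1^{-2}=\pi$. Restoring $w$ changes the integral by at most $0.08\pi\omega$, since $|\sin\omega t|\le\omega t$. Restoring $\eta$ changes it by at most $0.025\pi$, since $|\eta-t|\le Nt^2/2$. But on $[\frac14,1]$,

$$\omega e^{-\omega}>0.19>0.08+0.025/\omega.$$

So the integral is positive, a contradiction. ∎

### 3.3 The tangle of the corrugated vibrating surface

We prove part 1 of Theorem 2. For large $\nu$, apply Lemma 3 on $\operatorname{Re}t\le0$, $|\operatorname{Im}t|\le\rho-K/\nu$.

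By (3) and Rouché's theorem, the mean of $D\zeta^-(0,\cdot)$ vanishes for a unique $c=c_*=O(\nu^{-2})$. Translate $\varphi$ in $q^-$ by $O(\nu^{-2})$ so that the mean of $\xi^-(0,\cdot)$ vanishes too. Define $y^+$, $\Delta$ and $\Omega$ from this family. By symmetry, $\Delta$ and $D\Delta$ have zero mean at $t=0$.

*An upper bound.* Put $L=\rho\nu$, $t=i\rho-is/\nu$ and $\sigma=\min(s,2L-s)$. On $\sigma\ge K_1$, the vector $\Xi=(\Delta,K_1\nu^{-1}D\Delta)$ satisfies

$$\|(\partial_s-i\partial_\varphi)\Xi\|\le CK_1^{-1}\|\Xi\|.$$

Integrate the positive modes from $s=K_1$, the negative modes from $s=2L-K_1$, and the zero mode from $s=L$. For $N=\max e^{3\sigma/4}\|\Xi\|$ we obtain $N\le C(K_1)+CN/K_1$. Fixing $K_1$ large gives

$$\|\Xi\|\le Ce^{-3\sigma/4}.\tag{14}$$

*The invariant.* By (4) and (14), the modes of $\Omega$ other than $\pm1$ are $O(e^{-3L/2})$ at $s=L$. Likewise $e^L\Omega_1(L)=e^s\Omega_1(s)+O(e^{-s/2})$ for $K_1\le s\le L$. The mode $-1$ is treated in the same way from the other end.

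In the variables $\tau=\nu(t\mp i\rho)$, (12) shows that the coefficients in Lemma 3 converge to those of the inner problem. Also $c_*\psi\to0$. Each Picard iterate converges by dominated convergence, and the contraction rate is uniform. So $y^\pm$ and $\nu^{-1}Dy^\pm$ converge to their inner counterparts. Let $\nu\to\infty$ and then $s\to\infty$. For real $r$ this gives

$$\Omega(0,\varphi)=e^{-\rho\nu}\big(\Theta e^{i\varphi}+\bar\Theta e^{-i\varphi}+o(1)\big).\tag{15}$$

For complex $r$ we retain the bound $O(e^{-\rho\nu})$.

*The gap between the manifolds.* Let $\Sigma^\pm(\varphi,c)=(q^\pm,Dq^\pm)(0,\varphi;c)$ for $|c|\le1/2\nu$. For real arguments these surfaces lie in $W^\pm_\nu\cap\{t=0\}$. They are Lagrangian, since the symplectic product of their two tangent vectors is conserved and tends to zero at infinity.

By (3) and Cauchy estimates, their second derivatives are bounded. In the coordinates $(x,z,\dot z)$,

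$$\partial_\varphi\Sigma^\pm=(1,0,0)+O(1/\nu),\qquad\partial_c\Sigma^\pm=(0,\psi(0),\mp\dot\psi(0))+O(1/\nu).$$

Since $\psi(0)\dot\psi(0)\ne0$, we can choose $(\varphi',c,c')$ so that $\Sigma^+(\varphi',c')$ and $\Sigma^-(\varphi,c)$ agree in these three coordinates. The choice is holomorphic for $|\operatorname{Im}\varphi|<1/2$. By (14), it lies within $O(\nu e^{-3L/4})$ of $(\varphi,c_*,c_*)$. Let $g(\varphi)$ be the remaining difference in $\dot x$. A simple real zero of $g$ is a transversal crossing.

Expand $\Sigma^+(\varphi',c')-\Sigma^-(\varphi,c)$ about $(\varphi,c_*,c_*)$, and take the symplectic product with $\partial_\varphi\Sigma^-(\varphi,c_*)$. The tangential corrections contribute only at second order, because both surfaces are Lagrangian and $\partial_\varphi\Sigma^+-\partial_\varphi\Sigma^-=O(\nu e^{-3L/4})$. Hence

$$\kappa^{-2}g\,(1+O(\nu^{-2}))=\nu\,\Omega(0,\varphi)+O(\nu^2e^{-3L/2}).\tag{16}$$

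If $\Theta\ne0$, then (15) and (16) show that $g$ has two simple real zeros for every large $\nu$. This is case (A).

*Weak corrugation.* For large $\nu$, the function $g$ is holomorphic in $r$, vanishes at $r=0$, and is $O(\nu e^{-\rho\nu})$. Its linear part in $r$ is found by integrating $\ddot x$ along the flat solution. Put $M(\nu)=\int_{\mathbb R}Ae^{i\nu t}dt$. Cauchy estimates in $r$ give

$$g=-\tfrac{\kappa^2}2\big(r_1M(\nu)\sin\varphi+2r_2M(2\nu)\sin2\varphi\big)+O\big(|r|^2(1+\nu)e^{-\rho\nu}\big).\tag{17}$$

For bounded $\nu\geq 0$, use the integral equation of Lemma 3 on real $t\le0$, without the change of variables. It contracts for small $r$ and $c$, and gives $y^-=(0,c\psi)+O((|r|+|c|^2)d^{-2})$. The same matching then defines $g$ and yields (17). So (17) is uniform for all $\nu\ge0$.

By (9), $|Aw_\rho^2-1|<0.035$ in the strip. Compute the Fourier integral of $w_\rho^{-2}$ by residues, and bound the remainder on $\operatorname{Im}t=\rho-\rho/(1+\rho\nu)$. This gives

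$$M(\nu)=2\pi\rho^{-3}(1+\rho\nu)e^{-\rho\nu}(1+\vartheta),\qquad|\vartheta|\le0.035\,e<0.1.$$

The main term of (17) vanishes at $0$ and at $\pi$. At one of them its slope is at least $\kappa^2|r_1|M(\nu)/2$ in modulus. For small $r$, therefore, $g$ has a simple zero for every $\nu\ge0$. The symmetry $x\mapsto-x$ covers $\nu<0$. This is case (B). Comparing (17) with (15) and (16) also shows that $\Theta\not\equiv0$. ∎

### 3.4 The scattering function and the cross-section

**Proof of parts 2 and 3.** Fix $\nu\in I$ and a transversal homoclinic trajectory from §3.3. Near it, let $\mathcal G$ be the flow map from the first to the last crossing of $z=Z$. Consider

$$\mathcal G(\theta^-,v^-)=(\theta^+,v^+),\qquad v^\pm=v^\pm(\theta^\pm;\nu,0).\tag{18}$$

By Proposition 5 and invariance of domain, $\theta^\pm$ are topological coordinates on $\Sigma^\pm$. So (18) has an isolated solution $(\theta^-,\theta^+)\in\mathbb R^4$ of degree $\pm1$.

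Choose a small closed ball $\mathcal B_\nu$ about this solution. Choose $\eta_\nu>0$ so that changing $v^\pm$ by at most $\eta_\nu$ keeps $\mathcal G$ defined and creates no solution on $\partial\mathcal B_\nu$. We also require the resulting bounces to stay within distance $1$ of the homoclinic one.

Next choose an open interval $I_\nu\subset I$ about $\nu$, of length at most $1$, and $p_\nu>0$. Take them so small that $v^\pm(\cdot\,;\nu',p)$ is within $\eta_\nu/2$ of $v^\pm(\cdot\,;\nu,0)$ for $\nu'\in I_\nu$ and $0\le p<p_\nu$. Set

$$\mathcal O=\bigcup_{\nu\in I}I_\nu\times(0,p_\nu).$$

Since $I$ is connected, any two of these intervals are linked by a finite chain $I^1,\dots,I^N$, $N\ge2$, with points $\mu_j\in I^j\cap I^{j+1}$. Translate the corresponding balls by periods of $t$ and $x$. Do this so that the arcs from $\theta_j^+$ to $\theta_{j+1}^-$ are very long and have mean velocity very near $(\mu_j,0)$.

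In the $j$-th copy of (18), replace $v^\pm$ by the end velocities of the adjacent arcs. At the two ends of the chain, use the rays with the prescribed incoming and outgoing velocities. By Proposition 5, all changes are within the tolerances.

The linear homotopy to the uncoupled system then has no zero on the boundary of the product of the balls. So the coupled system has degree $\pm1$, and has a solution. This solution is a true trajectory. Arbitrarily long arcs give infinitely many such trajectories, which proves part 2.

The choice of each translation involves only two consecutive balls. An infinite chain is therefore realized by a diagonal limit of its truncations. By (8), the velocity in the middle of the $j$-th arc is as close to $(\mu_j,0)$ as we wish. Taking a chain in which the prescribed $\nu_n$ occur among the $\mu_j$ proves the first claim of part 3.

Now take a chain with $\mu_j\to\infty$. The difference $\dot x-\mu_j$ is uniformly bounded on the $j$-th arc by (8), and on the $j$-th bounce by (3). Hence $\dot x\to\infty$. Since $U$ is bounded below, the energy tends to infinity. ∎

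**Proof of part 4.** The scattering function $S$ sends a point of the beam to its outgoing velocity $(\nu',p')$. These variables are smoothly equivalent to the energy transfer and final angle used in [1]. The set where $p'>0$ is open, and $S$ is smooth there, because the force decays exponentially along such trajectories.

The cross-section is the density of the image under $S$ of the uniform measure on the beam. The image of $S$ contains $\mathcal O$, and $S$ maps null sets to null sets. So every subset of $\mathcal O$ with positive area receives positive flux.

Rainbow singularities are the critical values of $S$. The cross-section is unbounded near each of them, since a disc of radius $\epsilon$ about a critical point maps into a set of area $O(\epsilon^3)$. For any large $\nu$, we construct a critical point with $\nu'>\nu-1$.

*A level curve for one bounce.* Let $\mathcal A$ be the real annulus $\Sigma^-$ for this $\nu$. For $|\nu'-\nu|\le1$, take the trajectories of the annulus $\Sigma^+$ for $\nu'$. Replace their exit velocity at $z=Z$ by $v^+(\theta^+;\nu',p)$, and flow back to $t=0$. This defines a continuous injection of $(\varphi',c',\nu',p)$, which is therefore open at interior points. Let $\mathcal S_p$ be the intersection of $\mathcal A$ with its image at fixed $p$.

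On $\mathcal S_0$, (3) and $\psi(0)\dot\psi(0)\neq0$ force $c$, $c'$ and $\nu'-\nu$ to be $O(\nu^{-2})$. For small $p>0$, the set $\mathcal S_p$ therefore avoids all boundaries. It is a compact, relatively open part of the level set $\{p'=p\}$ in $\mathcal A$. It contains a point with $\nu'>\nu$, because the transversal crossing persists. By Sard's theorem we may choose $p$ so that $\mathcal S_p$ is a finite union of circles.

Take one of these circles on which $\nu_*=\max\nu'$ exceeds $\nu$. If it winds around $\mathcal A$, then $\nu'$ is not constant on it. Otherwise the conserved integral $\oint\langle\dot q,dq\rangle$ would equal both $2\pi\nu/\kappa^2$ and $2\pi\nu_*/\kappa^2$. In this case take a subarc that contains a maximum point and has $\nu'<\nu_*$ at its ends. If the circle does not wind, take all of it.

Thicken this piece to a compact region $\mathcal N\subset\{p'>0\}$ that meets the level set in nothing else. For large $\Lambda$, the function

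$$f=\nu'-\Lambda(p'-p)^2$$

is below $\nu_*$ on $\partial\mathcal N$, and takes the value $\nu_*$ inside.

*Transfer to the beam.* Build a chain from the given beam whose last arc has mean velocity near $(\nu,0)$. Let this arc end at an arbitrary point $\theta^-$ of a translated lift of $\mathcal N$, written in the coordinate $\theta^-$. The degree argument gives a solution for every such $\theta^-$, and the set of all these solutions is compact.

If the last arc is long enough, $f\circ S$ on this set is uniformly close to $f$ on $\mathcal N$. So its maximum occurs with $\theta^-$ in the interior. All nearby trajectories of the beam are again solutions, since the arcs are unique and cross $z=Z$ transversally.

Thus $f\circ S$ has a local maximum on the beam. Since $df$ never vanishes, the Jacobian determinant of $S$ is zero there. At this point $\nu'\ge f>\nu-1$. ∎

## 4 Remarks and conclusions

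**Corollary 7.** *In the range of Theorem 1, the constant $f_1$ of [3] is nonzero. Hence the static He–Cu model has, at every large energy, a hyperbolic set conjugate to the shift on infinitely many symbols, and oscillatory orbits.*

*Proof.* The derivation of (15) uses $\dot\psi(0)\ne0$ but not $\psi(0)\ne0$. So (15) holds for $\varepsilon=0$, with $\rho=1$ and $\psi=\dot{\bar z}$.

The splitting theorem of [3, §2.4] describes the static manifolds by generating functions $\Phi^\pm(u,x)$, where $e^z=(1+u^2)/2$ and $u$ lies in a compact interval of $(0,\infty)$. If $f_1=0$, it says that the $x$- and $u$-derivatives of $\Phi^+-\Phi^-$ are $o(\nu e^{-\nu})$ and $o(\nu^2e^{-\nu})$.

In the autonomous case, $(t,\varphi)$ parametrize these Lagrangian surfaces. Flow both families to a fixed $t$ inside that interval. Their distance stays $O(\nu e^{-3\nu/4})$, and $\Omega$ is conserved up to quadratic terms. Repeat the computation of (16), now matching the positions. Up to a constant factor and an error $o(e^{-\nu})$, it gives $\nu\Omega=d(\Phi^+-\Phi^-)(\partial_\varphi q^+)$.

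Since $\partial_\varphi q^+=(1,0)+O(\nu^{-2})$, the assumption $f_1=0$ would give $\Omega=o(e^{-\nu})$, and so $\Theta=0$. This contradicts Theorem 1. The last sentence of the corollary is then [3, Theorem 1.1]. ∎

The stack picture of [1] is correct in that the dividing hypersurfaces persist. However, the layers do not confine the motion, however small the fixed amplitude is. The splitting that connects them is exponentially small in $\nu$, but it never vanishes at high energy, and the transfers can be accumulated without bound.

The results have three limits. The threshold $\nu_0$ and the width of $\mathcal O$ are not computed, so Theorem 2 is not claimed for the particular beam at $80^\circ$ and $E_0\approx2$ simulated in [1]. The detailed sequence of caustic fusions observed there is not proved here. Finally, we give no bound on the acceleration time and no lower bound on the flux at large energy transfer.
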